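# A short proof of the resonance and dipole theorems for high-index dielectric particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Li and Zou proved that a small dielectric particle of high refractive index has subwavelength Maxwell resonances. They counted and expanded these resonances, and showed that near them the particle radiates as an electric dipole plus a resonant magnetic dipole. We derive all of this from one exact resolvent formula, obtained from a Riesz projection. The proof applies to Lipschitz particles of any topology. It also shows that the resonances are simple poles and are holomorphic in $\tau^{-1/2}$, where $\tau$ is the contrast, so the branching allowed by the original theorem never occurs.

## 1. The theorem

Let $D\subset\mathbb R^3$ be a nonempty bounded open set with Lipschitz boundary, not necessarily connected. Let $H=L^2(D;\mathbb C^3)$, and extend its elements by zero outside $D$. The pairing $\langle u,v\rangle=\int u\cdot v$ is **bilinear**. For $k\in\mathbb C$ put
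$$
g_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad K_ku=(g_k*u)|_D,\qquad T_ku=\big((k^2+\nabla\operatorname{div})(g_k*u)\big)\big|_D .
$$

We use the model of [1]. The particle $\delta D$ has permittivity $1+\tau$ and permeability $1$. It is illuminated by the plane wave $b\,e^{i\omega d\cdot x}$, where $b\perp d$ are real unit vectors. With $k=\delta\omega$ and $f(y)=b\,e^{ikd\cdot y}$, the rescaled interior field $E$ and the scattering amplitude in the direction $\theta$ are given by
$$
\tau E=(\tau^{-1}-T_k)^{-1}f,\qquad
E_\infty(\theta)=\frac{\omega^2\delta^3}{4\pi}(I-\theta\otimes\theta)\int_De^{-ik\theta\cdot y}\,\tau E(y)\,dy. \tag{1}
$$
The *resonances* are the poles of $k\mapsto(\tau^{-1}-T_k)^{-1}$. The *modes* are the nonzero elements of $\ker(\tau^{-1}-T_k)$.

Let
$$
V=\{u\in H:\operatorname{div}u=0\text{ in }\mathbb R^3\}.
$$
These are the divergence-free fields in $D$ with zero normal trace. Let $P$ be the orthogonal projection onto $V$, and put
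$$
Q=1-P,\qquad M=-T_0,\qquad N=PK_0P .
$$
Lemma 1 will show that $M$ is invertible on $V^\perp$, which contains the constant fields. It also shows that $V$ has an orthonormal basis $(e_n)_{n\ge0}$ with $Ne_n=\lambda_ne_n$, where $\lambda_0\ge\lambda_1\ge\dots>0$ and $\lambda_n\to0$. Put
$$
m_n=\frac12\int_Dy\times e_n\,dy,\qquad \lambda=\frac1{\tau k^2},\qquad \eta=\inf_n|\lambda-\lambda_n|=\operatorname{dist}(\lambda,\sigma(N)).
$$

**Theorem.** There are $k_0,\tau_0,C>0$, depending only on $D$, such that the following hold for complex $\tau$ and $k$ with $|\tau|>\tau_0$ and $0<|k|<k_0$.

**(a) A priori estimates.** If $k$ is a resonance and $u$ is a mode of norm one, then
$$
\eta\le C|k|^2,\qquad \|Qu\|\le C|k|^2 .
$$
If moreover $\eta=|\lambda-\lambda_n|$, then, with $C_n$ depending only on $D$ and $n$,
$$
|1-\tau k^2\lambda_n|+\operatorname{dist}\big(u,\ker(N-\lambda_n)\big)\le C_n|\tau|^{-1}.
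$$

**(b) Existence, count and expansion.** Fix $\rho>0$ with $\rho^{-2}\notin\sigma(N)$, and let $\ell$ be the number of $n$ with $\lambda_n>\rho^{-2}$. There are functions
$$
w_n(s)=\lambda_n^{-1/2}+O(s^2),\qquad 0\le n<\ell,
$$
holomorphic near $s=0$, with the following property. For all small complex $s\ne0$ and $\tau=s^{-2}$, the resonances in $|k|\le\rho|s|$, counted with algebraic multiplicity, are exactly the $2\ell$ numbers
$$
s\,w_n(s)\quad\text{and}\quad -s\,w_n(-s).
$$
All are simple poles, and the number of distinct ones is independent of $s$.

**(c) Sign.** For $\tau>0$, the resonances in (b) have negative imaginary part.

**(d) Dipole approximation.** If $\eta\ge2C|k|^2$, then $k$ is not a resonance and
$$
E_\infty(\theta)=\frac{\omega^2\delta^3}{4\pi}\left[\theta\times(p\times\theta)+m\times\theta+O\Big(\frac1{|\tau|}+|k|+\frac{|k|}{\eta}+\frac{|k|^2}{\eta^2}\Big)\right],
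$$
where
$$
p=\int_DM^{-1}b\,dy,\qquad m=\sum_n\frac{\overline{m_n}\cdot(d\times b)}{\lambda-\lambda_n}\,m_n .
$$
The implied constant depends only on $D$.

Section 5 checks that this contains the main results of [1] in their original form.

## 2. Previous work and what is new

**Previous results.** For smooth $D$, Ammari, Li and Zou [1] proved:

- the a priori estimates (Theorem 3.9 and Corollary 3.10);
- the existence and count of the resonances (Theorem 3.12);
- their expansion in Puiseux series (Theorems 3.14 and 3.20);
- the dipole approximation, for $D$ of genus zero and a simple eigenvalue $\lambda_0$ (Theorem 4.10).

Their proof rewrites the equation as a $2\times2$ operator system, using the spectral theory of the Neumann–Poincaré operator. For the resonances it uses Fredholm determinants, Gohberg–Sigal theory, Newton's identities and the factorization of Weierstrass polynomials. For the far field it uses a second-order Neumann expansion of the system and a calculus of multipole moments.

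The periodic and scalar analogues in [2, 3] follow that framework, and we know of no other proof of the full result. Cao, Ghandriche and Sini [4] obtain the dominant magnetic far field for clusters of Lipschitz particles, allowing multiple eigenvalues, through separate estimates on three subspaces of $H$. The limiting problem and low-frequency expansions of its eigenvalues also appear in the physics literature [5–7].

**What is new.** The obstacle identified in [1] is that $\ker T_0$ is infinite-dimensional. But a Riesz projection requires only that $0$ be *isolated* in the spectrum of $T_0$, and this follows from the Sobolev extension theorem. The projection gives the exact formula (4) below. Its two terms produce the electric and the magnetic dipole, and its poles are the zeros of scalar functions. None of the machinery listed above is needed.

The same proof strengthens [1] in three ways.

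1. The Puiseux series are ordinary power series in $\tau^{-1/2}$, and the poles are simple.
2. The bound $\eta\lesssim|k|+|\tau|^{-1}$ improves to $\eta\lesssim |k|^2$. The error in the modes improves from $|\tau|^{-1/2}$ to $|\tau|^{-1}$.
3. The dipole formula holds for every genus and multiplicity, without a relation between $\tau$ and $\delta$. Lipschitz regularity suffices throughout.

**Borrowed ideas.** Lemma 2 is Kato's reduction process [8, Chapter II, §2.3], applied to an eigenvalue of infinite multiplicity. Lemma 3 is a form of Rellich's perturbation theorem [8, Chapter II, §6]. Mantile and Posilicano [9] applied that theorem at imaginary frequency, followed by the implicit function theorem, to the scalar problem, where the infinite-dimensional kernel is absent. The properties of $M$ in Lemma 1 are classical [10], and (c) is the classical uniqueness argument [11]. We include proofs of all of these.

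We use the standard properties of the Riesz projection of a holomorphic family $X(t)$ for a fixed contour. It is holomorphic and has constant rank. It commutes with every operator that commutes with $X(t)$, and it is self-adjoint whenever $X(t)$ is.

## 3. The resolvent formula

All $O$-terms for operators refer to the operator norm. Call $X$ *symmetric* if $\langle Xu,v\rangle=\langle u,Xv\rangle$.

**Lemma 1.**

1. $M$ is self-adjoint, $M=0$ on $V$, and $M\ge c$ on $V^\perp$ for some $c>0$.
2. $T_k=-M+k^2B_k$, where $B_k$ is an entire family of compact operators and $PB_kP=N+O(k^2)$.
3. $T_k$ is symmetric, and it is self-adjoint for imaginary $k$.
4. $N$ is compact, self-adjoint and positive definite on the infinite-dimensional space $V$.

*Proof.* 1. The operator $u\mapsto-\nabla\operatorname{div}(g_0*u)$ is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. This is the orthogonal projection $\Gamma$ of $L^2(\mathbb R^3;\mathbb C^3)$ onto the closure of the gradients. So $M$ is self-adjoint, vanishes on $V$, and satisfies $\langle Mu,\bar u\rangle=\|\Gamma u\|^2$.

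By the definition of $V$, the fields $u=\nabla\phi|_D$ with $\phi\in C_c^\infty(\mathbb R^3)$ are dense in $V^\perp$. Given such a field, subtract from $\phi|_D$ its mean on each component of $D$. Poincaré's inequality and the Sobolev extension theorem then give $\psi\in H^1(\mathbb R^3)$ with $\nabla\psi=u$ in $D$ and $\|\nabla\psi\|_{L^2(\mathbb R^3)}\le c^{-1/2}\|u\|$, where $c$ depends only on $D$. Hence
$$
\|u\|^2=\int_{\mathbb R^3}\Gamma u\cdot\nabla\bar\psi\le c^{-1/2}\|\Gamma u\|\,\|u\| .
$$

2. Write
$$
g_k=g_0+\frac{ik}{4\pi}+k^2h_k,\qquad h_k(x)=-\frac1{4\pi}\sum_{j\ge2}\frac{(ik)^{j-2}}{j!}|x|^{j-1}.
$$
Then $T_k=-M+k^2B_k$, where $B_k$ has the matrix kernel $(g_kI+\operatorname{Hess}h_k)(x-y)$. For $j\ge2$, the distributional second derivatives of $|x|^{j-1}$ are functions bounded by $j^2|x|^{j-3}$. So the kernel is entire in $k$ with values in $L^2(D\times D)$.

Let $u\in V$. Since $\operatorname{div}u=0$ in $\mathbb R^3$, we have $B_ku=K_ku$. Since constants are gradients, $\int u=0$. Therefore $B_ku=K_0u+k^2(h_k*u)|_D$, which gives $PB_kP=N+O(k^2)$.

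3. The kernel of $B_k$ is a symmetric matrix, even in $x-y$, and real for imaginary $k$. The operator $M$ is real and self-adjoint.

4. $K_0$ has a square-integrable kernel on $D\times D$ and the positive Fourier multiplier $|\xi|^{-2}$. The space $V$ contains the curls of all test fields in $D$. ∎

For $0<|\epsilon|<c$, the operator $\epsilon-T_k$ is thus the invertible operator $\epsilon+M$ minus the compact operator $k^2B_k$. By the analytic Fredholm theorem its inverse is meromorphic in $k$, with poles exactly where it has a kernel. In particular, $k=0$ is not a resonance.

**Lemma 2.** For some $k_0>0$ there are operators $\Pi_k$, $L_k$, $G_{\epsilon,k}$, holomorphic in $|k|<k_0$ and $|\epsilon|<c/4$, such that
$$
\Pi_k=P+O(k^2),\qquad L_k=N+O(k^2),\qquad G_{\epsilon,k}=M^{-1}Q+O(|\epsilon|+|k|^2). \tag{2}
$$
Here $\Pi_k$ is a symmetric projection, $L_k=\Pi_kL_k=L_k\Pi_k$, and $L_k$ is self-adjoint for imaginary $k$. If $\epsilon=k^2\lambda\neq0$, then
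$$
\ker(\epsilon-T_k)=\ker(\lambda-L_k)\subset\operatorname{ran}\Pi_k. \tag{3}
$$
If in addition $\lambda-L_k$ is invertible, then
$$
\boxed{\;(\epsilon-T_k)^{-1}=G_{\epsilon,k}+k^{-2}\,\Pi_k(\lambda-L_k)^{-1}\Pi_k.\;} \tag{4}
$$

*Proof.* Let $R_k(z)=(z-T_k)^{-1}$. By Lemma 1,
$$
R_0(z)=z^{-1}P+(z+M)^{-1}Q,
$$
and the second term is holomorphic in $|z|<c$. On the circle $|z|=c/2$, for small $k$, the Neumann series gives
$$
R_k=R_0+k^2R_0B_kR_0+O(k^4).
$$
Integrating over this circle, define
$$
\Pi_k=\frac1{2\pi i}\oint R_k\,dz,\qquad
k^2L_k=T_k\Pi_k=\frac1{2\pi i}\oint zR_k\,dz,\qquad
G_{\epsilon,k}=\frac1{2\pi i}\oint\frac{R_k}{z-\epsilon}\,dz .
$$
The residues at $z=0$ of
$$
R_0,\qquad zR_0,\qquad zR_0B_kR_0,\qquad z^{-1}R_0
$$
are respectively $P$, $0$, $PB_kP$ and $M^{-1}Q$. In particular $k^2L_k=k^2PB_kP+O(k^4)$, so $L_k$ extends holomorphically to $k=0$. With Lemma 1(2), these residues give (2). Symmetry and self-adjointness are inherited from $T_k$.

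All three operators commute with $T_k$. Since $(\epsilon-T_k)R_k=1-(z-\epsilon)R_k$ and $T_k\Pi_k=k^2L_k$, we have
$$
(\epsilon-T_k)G_{\epsilon,k}=1-\Pi_k,\qquad (\epsilon-T_k)\Pi_k=k^2(\lambda-L_k)\Pi_k .
$$
These two identities give (4). The first also puts $\ker(\epsilon-T_k)$ inside $\operatorname{ran}\Pi_k$. The space $\ker(\lambda-L_k)$ lies there because $\lambda\ne0$. The second identity then gives (3). ∎

## 4. Proof of the theorem

Take $\tau_0=4/c$ and $\epsilon=1/\tau$, so that $\epsilon=k^2\lambda$. Choose $C$ so that $\|\Pi_k-P\|$ and $\|L_k-N\|$ are at most $C|k|^2$.

### Proof of (a)

By (3), $u=\Pi_ku$ and $L_ku=\lambda u$. Since $N$ is self-adjoint,
$$
\|Qu\|=\|(\Pi_k-P)u\|\le C|k|^2,\qquad \eta\le\|(\lambda-N)u\|=\|(L_k-N)u\|\le C|k|^2 .
$$
Suppose $\eta=|\lambda-\lambda_n|$, and let $2\gamma>0$ be the distance from $\lambda_n$ to the rest of $\sigma(N)$. Every other point of $\sigma(N)$, including $0$, is at distance at least $\gamma$ from $\lambda$. Hence both $|1-\tau k^2\lambda_n|=\eta/|\lambda|$ and, by the spectral theorem, $\operatorname{dist}(u,\ker(N-\lambda_n))$ are at most $C|k|^2/\gamma$. Finally, $|k|^2=1/|\tau\lambda|\le1/(\gamma|\tau|)$. ∎

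### Proof of (d)

We have $\|(\lambda-N)^{-1}\|=1/\eta$ and $\|L_k-N\|\le\eta/2$. So $\lambda-L_k$ is invertible, and
$$
\|(\lambda-L_k)^{-1}\|\le2/\eta,\qquad (\lambda-L_k)^{-1}=(\lambda-N)^{-1}+O(|k|^2/\eta^2). \tag{5}
$$
Let $q\perp\theta$ be a real unit vector, and put $\tilde f(y)=q\,e^{-ik\theta\cdot y}$. By (1), (4) and the symmetry of $\Pi_k$,
$$
q\cdot E_\infty=\frac{\omega^2\delta^3}{4\pi}\Big[\langle\tilde f,G_{\epsilon,k}f\rangle+\big\langle k^{-1}\Pi_k\tilde f,\ (\lambda-L_k)^{-1}k^{-1}\Pi_kf\big\rangle\Big]. \tag{6}
$$
By (2), the first term is $q\cdot p+O(|\tau|^{-1}+|k|)$.

For the second term, define for $a\in\mathbb R^3$
$$
Aa=\tfrac12P(a\times y)=\sum_n(a\cdot\overline{m_n})\,e_n .
$$
Then $\sum|m_n|^2<\infty$ and $\langle Aa,e_n\rangle=a\cdot m_n$. The projection $P$ annihilates gradients, including constants, and
$$
(d\cdot y)\,b=\tfrac12\nabla\big((d\cdot y)(b\cdot y)\big)+\tfrac12(d\times b)\times y .
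$$
Expanding the exponentials to first order and using $\Pi_k=P+O(k^2)$, we get
$$
k^{-1}\Pi_kf=iA(d\times b)+O(k),\qquad k^{-1}\Pi_k\tilde f=-iA(\theta\times q)+O(k). \tag{7}
$$
By (5) and (7), the second term of (6) equals, up to $O(|k|/\eta+|k|^2/\eta^2)$,
$$
\big\langle A(\theta\times q),(\lambda-N)^{-1}A(d\times b)\big\rangle=(\theta\times q)\cdot m=q\cdot(m\times\theta).
$$
This holds for every unit $q\perp\theta$, and $E_\infty$ is tangential. Hence (d) follows. ∎

### Proof of (b)

**Lemma 3 (Rellich).** Let $X(t)$ and $\Theta(t)$ be commuting holomorphic families of bounded operators near $t=0$, self-adjoint for real $t$. Suppose $\Theta(t)$ is a projection of finite rank $\ell$. Then, near $t=0$, $\Theta$ is a finite sum of nonzero holomorphic projections $\Theta_j$ with
$$
\Theta_i\Theta_j=0\ \ (i\ne j),\qquad X\Theta_j=\Theta_jX=\mu_j\Theta_j,
$$
where the $\mu_j$ are holomorphic scalar functions.

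*Proof.* We use induction on $\ell$, the case $\ell=0$ being empty. Put $\mu=\operatorname{tr}(X\Theta)/\ell$. If $(X-\mu)\Theta$ vanishes identically, we are done.

Otherwise $(X-\mu)\Theta=t^rY(t)$ for an integer $r\ge0$, where $Y$ is holomorphic, self-adjoint for real $t$, and $Y(0)\ne0$. Since $Y(0)$ has trace zero, it has both positive and negative eigenvalues. Let $\Theta_+(t)$ be the Riesz projection of $Y(t)$ for a contour around the positive ones. It commutes with $X$, satisfies $\Theta_+\Theta=\Theta\Theta_+=\Theta_+$, and has rank strictly between $0$ and $\ell$. Apply the induction hypothesis to $\Theta_+$ and $\Theta-\Theta_+$. ∎

Let $\Theta(k)$ be the Riesz projection of $L_k$ for a contour around the eigenvalues $\lambda_0,\dots,\lambda_{\ell-1}$ of $L_0=N$. Lemma 3 applies in the variable $t=k/i$ and gives
$$
L_k=\sum_j\mu_j(k)\Theta_j(k)+L_k\big(1-\Theta(k)\big).
$$
The last term has norm $\lambda_\ell<\rho^{-2}$ at $k=0$, hence norm less than $\rho^{-2}$ for small $k$.

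The numbers $\mu_j(0)$, each repeated $\operatorname{rank}\Theta_j$ times, are $\lambda_0,\dots,\lambda_{\ell-1}$. As an eigenvalue of $L_k$, the number $\mu_j(k)$ lies within $C|k|^2$ of $\sigma(N)$. Since $\mu_j(0)$ is isolated in $\sigma(N)$, we get $\mu_j(k)=\mu_j(0)+O(k^2)$.

Now put $\epsilon=s^2$ and $k=sw$, so that $\lambda=w^{-2}$. Since $\mu_j\neq0$, we have $\Pi_k\Theta_j=\Theta_j\Pi_k=\Theta_j$. For small $s\ne0$, formula (4) becomes
$$
(s^2-T_{sw})^{-1}=\frac1{s^2}\sum_j\frac{\Theta_j(sw)}{1-w^2\mu_j(sw)}+\big(\text{holomorphic in }|w|\le\rho\big). \tag{8}
$$

At $s=0$, the scalar function $1-w^2\mu_j(sw)$ has the two simple zeros $\pm\mu_j(0)^{-1/2}$, both in $|w|<\rho$. By Rouché's theorem and the implicit function theorem, for small $s$ it has exactly two zeros in $|w|\le\rho$, and they are simple and holomorphic in $s$. The one near $\mu_j(0)^{-1/2}$ satisfies
$$
w_j(s)=\mu_j\big(sw_j(s)\big)^{-1/2}=\mu_j(0)^{-1/2}+O(s^2).
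$$
The other is $-w_j(-s)$, because the equation is invariant under $(s,w)\mapsto(-s,-w)$.

By (8), these zeros are exactly the poles, and all the poles are simple. By (3), the kernel at a pole is the direct sum of the ranges of those $\Theta_j$ whose denominators vanish there.

The dimension of this kernel is also the algebraic multiplicity. Indeed, suppose $u(k)$ is holomorphic and $(\epsilon-T_k)u(k)=O((k-k_*)^2)$ at a simple pole $k_*$. Applying the inverse gives $u(k_*)=0$. So there is no Jordan chain of length two.

Repeating each $w_j$ according to the rank of $\Theta_j$ and relabelling gives the list in (b). Finally, two holomorphic functions either coincide or differ at all small $s\ne0$. So the number of distinct resonances is constant. ∎

### Proof of (c)

For small real $s\neq0$, the resonances in (b) have nonzero real part. So it suffices to show that $u=\tau T_ku$ forces $u=0$ when $\tau>0$, $\operatorname{Re}k\ne0$ and $\operatorname{Im}k\ge0$.

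The field $F=\tau(k^2+\nabla\operatorname{div})(g_k*u)$ lies in $H_{\rm loc}(\operatorname{curl},\mathbb R^3)$, equals $u$ in $D$, and solves $\operatorname{curl}\operatorname{curl}F=k^2(1+\tau\chi_D)F$. For large $r$, with $\theta=x/|x|$, Green's formula gives
$$
\int_{|x|<r}\Big(|\operatorname{curl}F|^2-k^2(1+\tau\chi_D)|F|^2\Big)=-\int_{|x|=r}(\theta\times\operatorname{curl}F)\cdot\bar F .
$$
If $\operatorname{Im}k>0$, then $F$ and $\operatorname{curl}F$ decay exponentially, and $\operatorname{Im}k^2\ne0$. Taking imaginary parts gives $F=0$.

If $k$ is real, then $F=r^{-1}e^{ikr}F_\infty(\theta)+O(r^{-2})$ and $\theta\times\operatorname{curl}F=-ikF+O(r^{-2})$. The right side tends to $ik\int|F_\infty|^2$ and the left side is real, so $F_\infty=0$. Rellich's uniqueness lemma [11] states that a solution of $(\Delta+k^2)F=0$ outside a ball, with real $k\neq0$ and $F=o(1/r)$, vanishes there. So $F=0$ outside a ball.

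Wherever $\operatorname{curl}\operatorname{curl}F=\kappa F$ with a constant $\kappa\ne0$, we have $-\Delta F=\kappa F$, so $F$ is real analytic. This applies away from $\partial D$. It also applies near a boundary point if $F$ vanishes on one side of $\partial D$ there. Hence the nonempty open set of points near which $F$ vanishes is closed, and $F=0$. ∎

## 5. Comparison with the statements in [1]

**Function space.** In [1] the operators act on fields that are divergence-free in $D$. Since $\operatorname{div}T_ku=-\operatorname{div}u$ in $D$, for $\tau\neq-1$ this subspace contains every mode and is preserved by $\tau^{-1}-T_k$ and its inverse. So the resonances and their multiplicities are the same.

**Theorems 3.12, 3.14 and 3.20.** The scaled frequency $\hat\omega$ of [1] is our $w$. Part (b) gives exactly $\dim\ker(N-\lambda_n)$ resonances near each point $\pm\lambda_n^{-1/2}$, and no others in $|w|\le\rho$. It gives the convergent expansions
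$$
w_n=\lambda_n^{-1/2}+\sum_{j\ge2}c_{n,j}\,\tau^{-j/2},
$$
which are the Puiseux expansions of [1] with every branching order equal to one. For $\tau=\delta^{-2}$, the frequencies $\omega=w_n(\delta)$ lie in the fourth quadrant by (c).

**Theorem 4.10 and Corollary 4.11.** Let $\tau=\delta^{-2}$, and let $\omega$ lie in a small punctured disc about $\omega_0=\lambda_0^{-1/2}$. Then $\lambda=\omega^{-2}$, $|k|\asymp\delta$ and $\eta\asymp|\omega-\omega_0|$. So there is $C_A>0$ such that (d) applies whenever $0<\delta^2\le C_A|\omega-\omega_0|$. It reads
$$
E_\infty=\frac{\omega^2\delta^3}{4\pi}\big[\theta\times(p\times\theta)+m\times\theta\big]+O\Big(\frac{\delta^4}{|\omega-\omega_0|}+\frac{\delta^5}{|\omega-\omega_0|^2}\Big),
$$
$$
m=\omega^2\Big[\frac{-\omega_0}{2(\omega-\omega_0)}\sum_{\lambda_n=\lambda_0}(m_n\otimes\overline{m_n})(d\times b)+\text{holomorphic}\Big].
$$
If the pole term is nonzero, it dominates as $\omega\to\omega_0$ with $\delta^2=o(|\omega-\omega_0|)$.

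The coefficients agree with those of [1]:

- If $e_n=\operatorname{curl}\varphi_n$ with $\nu\times\varphi_n=0$, where $\nu$ is the outer normal, then integration by parts gives $m_n=\int_D\varphi_n$.
- The field $v=M^{-1}b$ is divergence-free in $D$. Its normal trace $\zeta$ has mean zero on the boundary of each component of $D$, and $b=Mv$ is the gradient of the single-layer potential of $\zeta$. The jump relation gives $(\frac12+\mathcal K^*_{\partial D})\zeta=\nu\cdot b$, where $\mathcal K^*_{\partial D}$ is the Neumann–Poincaré operator. Therefore
$$
p=\int_{\partial D}y\,\zeta=\int_{\partial D}y\,\big(\tfrac12+\mathcal K^*_{\partial D}\big)^{-1}[\nu\cdot b].
$$

**Theorem 4.9.** In the same regime, (4), (5), (7) and $Q\Pi_k=O(k^2)$ give $E=O(\delta/\eta)$ and $QE=O(\delta^2+\delta^3/\eta)$. In (1), expand the exponential to degree two against $PE$ and to degree one against $QE$. The error is $O(\delta^5/\eta)$. Since $\int PE=0$, four integrals remain, and they are the four multipole terms of that theorem.

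**Theorem 3.9 and Corollary 3.10.** These follow from (a). They are phrased with a minimum in place of the infimum $\eta$. For completeness we check that at a resonance the infimum is attained, after decreasing $k_0$ if necessary. This is not used above.

Let $u$ be a mode, $v=Pu\neq0$ and $\mathcal E=\langle K_0v,\bar v\rangle>0$. Multiply $h_k$ by a smooth compactly supported cutoff equal to one on $D-D$. The product is bounded in $W^{2,1}$, so its Fourier transform is $O((1+|\xi|^2)^{-1})$. By Plancherel's theorem and $\|K_0v\|^2\le\|K_0\|\mathcal E$,
$$
\langle v,K_k\bar v\rangle=(1+O(k^2))\,\mathcal E,\qquad \|K_kv\|+\|K_k\bar v\|=O(\sqrt{\mathcal E}).
$$
Applying $Q$ to $(\epsilon+M)u=k^2B_ku$ gives $\|Qu\|=O(|k|^2\|K_kv\|)$. Pairing the same equation with $\bar v$ then gives
$$
\lambda\|v\|^2=\langle u,K_k\bar v\rangle=(1+O(k^2))\,\mathcal E .
$$
So $\operatorname{Re}\lambda>0$, and the nearest point of $\sigma(N)$ to $\lambda$ is some $\lambda_n$ rather than $0$.

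We do not revisit the applications in [1] to averaged cross sections and to the ball.
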